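\documentclass[a4paper,10pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathrm{R}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Bcal}{\mathscr{B}}
\newcommand{\Ccal}{\mathscr{C}}
\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Qcal}{\mathscr{Q}}
\newcommand{\Vcal}{\mathscr{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PPic}{\mathbf{Pic}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\length}{length}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
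\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the local description of the Tate-Shafarevich group\\
of Abelian schemes over regular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Keller's description of the Tate-Shafarevich group of an
Abelian scheme by local conditions. It works over every regular Noetherian integral
base, includes the $p$-torsion, and does not quote any purity theorem.
\end{abstract}

\section{Introduction}

Over a global field, the Tate-Shafarevich group of an Abelian variety consists of the
torsors which acquire a point over every completion. For an Abelian scheme $\Acal$ over
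a regular Noetherian integral scheme $X$ of any dimension, Keller~\cite{Kel16} puts
$\Sha(\Acal/X) := \H^1(X,\Acal)$. His main result \cite[Theorems~4.4 and~4.5]{Kel16} is
that this group is again cut out by local conditions:
\begin{equation}\label{eq:main}
  \H^1(X,\Acal) \isoto \ker\Big(\H^1(K,A) \to \prod_{x\in S}\H^1(K_x^{nr},A)\Big).
\end{equation}
Here $K$ is the function field, $A$ is the generic fibre, $K_x^{nr}$ is the quotient
field of $\Ocal_{X,x}^{sh}$, and $S$ is the set of all points, of the closed points, or
of the points of codimension~$1$. There are variants with Henselisations and completions.
The purpose of this note is to give a simpler proof of all these statements.

The difficult case is that of the points of codimension~$1$. There Keller takes $X$ smooth
and projective over a finitely generated field of characteristic $p$, discards the
$p$-torsion if $\dim X>2$, and assumes that $\H^i_Z(X,\Acal)=0$ for $i\le 2$ and $Z$ closed
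of codimension $\geq 2$. He verifies this assumption for Jacobians, using Artin
approximation and purity for the Brauer group and the fundamental group. He then
obtains~\eqref{eq:main} from excision, a Mayer-Vietoris sequence, the finite generation of
the class group and a limit over an enumeration of divisors. In
\cite[Corollary~2.5, Theorem~2.6]{Kel22}, the assumption is verified away from $p$ for all
Abelian schemes, by the Kummer sequence and Zariski-Nagata purity, and the second half of
the argument is retained. See also \cite[Lemma~5.2]{EKQ}.

We need none of these additional hypotheses. We attach to each $\alpha\in\H^1(K,A)$ a closed
subset of $X$, its ramification locus, and look at a single generic point of it. This
replaces all cohomology with supports. At that point, $\alpha$ gives rise to a vector
bundle $\Ecal$ on a punctured spectrum with $\Ecal\otimes\Ecal\cong\Ecal^{n}$, and a count
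of lengths shows that $\Ecal$ is trivial. Apart from the formalism of étale and flat
cohomology, the proof of~\eqref{eq:main} uses only the basic homological properties and the
factoriality of regular local rings, and the dual Abelian scheme.

In section~2, we prove the statement on vector bundles and use it to extend finite torsors.
The extension theorem is Moret-Bailly's \cite[Lemme~2]{MB85}; a detailed account is
in~\cite{Mar26}, and a far-reaching generalisation for commutative groups is in~\cite{CS24}.
The method comes from Auslander's proof of purity of the branch locus~\cite{Aus62}. In
section~3, we prove the Néron mapping property, by the known argument, and introduce the
ramification locus. In section~4.1, we prove~\eqref{eq:main} and its variants, using the
Kummer sequence as in~\cite{Kel22}. Section~4.2 is not needed for this. It gives a short
proof of Keller's other principal theorem, the vanishing of $\R^q\pi_*\G_m$ for a relative
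curve $\pi$ and $q>1$.

\paragraph{Notation.}
Cohomology is étale unless marked $\fppf$; for quasi-coherent sheaves it agrees with Zariski
cohomology. We write $|X|$ for the set of closed points and $X^{(1)}$ for the set of points
of codimension~$1$. The quotient fields of $\Ocal_{X,x}^h$ and $\Ocal_{X,x}^{sh}$ are
$K_x^h$ and $K_x^{nr}$. Recall that if $\Ocal_{X,x}$ is regular, these two rings are regular
local rings of the same dimension. The punctured spectrum of a local ring $(R,\m)$ is
$\Spec(R)\setminus\{\m\}$. Exponents on modules and vector bundles denote direct sums. For a
smooth commutative group scheme, étale and fppf cohomology agree, and over a Henselian local
ring they agree in positive degrees with the cohomology of the closed fibre
\cite[III, Théorème~11.7]{Gro68}.

\section{Vector bundles and finite torsors on punctured spectra}

In this section, $(R,\m)$ is a regular local ring of dimension $d\ge2$ with punctured
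spectrum $U$. As $R$ has depth $d$, one has $\H^0(U,\Ocal_U)=R$, and $\H^1(U,\Ocal_U)=0$ if
$d\geq3$. For a vector bundle $\Ecal$ on $U$ and $f\in\m$, one has
$\H^i(U,\Ecal)_f=\H^i(D(f),\Ecal)$. Hence $\Ecal$ is the sheaf on $U$ associated with the
module $\H^0(U,\Ecal)$, and $\H^1(U,\Ecal)$ is supported at $\m$.

Auslander \cite[Theorem~1.3]{Aus62} showed that a reflexive $R$-module $M$ is free if
$\operatorname{End}_R(M)$ is a direct sum of copies of $M$. We follow his plan of comparing
lengths in dimension $3$ and cutting by a hyperplane, but we work with the tensor square.
The critical dimension $3$ then comes down to the single exact sequence~\eqref{eq:count}.

\begin{lemma}\label{lem:bundle}
Let $\Ecal$ be a vector bundle of rank $n$ on $U$ with $\Ecal\otimes\Ecal\cong\Ecal^n$.
Then $\Ecal\cong\Ocal_U^n$.
\end{lemma}

\begin{proof}
Put $M=\H^0(U,\Ecal)$ and $N=\H^1(U,\Ecal)$. Dualising a surjection
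$\Ocal_U^a\to\Ecal^\vee$ gives an exact sequence of vector bundles
$0\to\Ecal\to\Ocal_U^a\to\Qcal\to0$, and in the same way $\Qcal$ embeds into some
$\Ocal_U^b$. So $M$ is the kernel of a map $R^a\to R^b$. As $R$ has global dimension $d$,
the module $M$ is finitely generated of projective dimension $\le d-2$. This settles the
case $d=2$.

Let $d\ge3$ and argue by induction on $d$. The module $N$ is a quotient of
$\H^0(U,\Qcal)\subseteq R^b$ and is supported at $\m$, so it has finite length. Choose
$t\in\m\setminus\m^2$, and let $U_0$ be the punctured spectrum of the regular local ring
$R/t$. By induction $\Ecal|_{U_0}$ is trivial, so multiplication by $t$ on $\Ecal$ gives an
exact sequence
\begin{equation}\label{eq:cut}
  0\to M/tM\to (R/t)^n\to N\xrightarrow{\ t\ }N\to\H^1(U_0,\Ocal_{U_0})^n.
\end{equation}
It suffices to prove $N=0$. For then $M$ is generated by $n$ elements by Nakayama's lemma,
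and a surjection $\Ocal_U^n\to\Ecal$ is an isomorphism.

If $d\geq4$, the last term of~\eqref{eq:cut} vanishes. So $N=tN$, and $N=0$.

If $d=3$, there is a minimal free resolution
$0\to R^r\xrightarrow{\varphi}R^{r+n}\to M\to0$; the matrix $\varphi$ has entries in $\m$.
Restrict it to $U$, tensor with $\Ecal$ and take $\H^1$. Since
$\Ecal\otimes\Ecal\cong\Ecal^n$, we get an exact sequence
\begin{equation}\label{eq:count}
  N^r\xrightarrow{\ \varphi\ }N^{r+n}\longrightarrow N^n .
\end{equation}
The image of $\varphi$ thus has length at least $r\cdot\length(N)$, so $\varphi$ is
injective on $N^r$. But $\varphi$ kills every element of $N^r$ annihilated by $\m$. As $N^r$
has finite length, this forces $N^r=0$. So $N=0$ or $r=0$. In the latter case $M$ is free,
and again $N=\H^1(U,\Ocal_U)^n=0$.
\end{proof}

\begin{corollary}[Moret-Bailly]\label{cor:torsor}
Let $G$ be a finite flat group scheme over $R$. Every fppf $G$-torsor over $U$ extends to a
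$G$-torsor over $R$.
\end{corollary}

\begin{proof}
Let $n$ be the order of $G$. By descent, the torsor is $T=\Spec_U(\Ecal)$ for an
$\Ocal_U$-algebra $\Ecal$ which is locally free of rank $n$. The isomorphism
$G\times_RT\isoto T\times_UT$, $(g,y)\mapsto(gy,y)$, shows that
$\Ecal\otimes\Ecal\cong\Ecal^n$. By Lemma~\ref{lem:bundle},
$\bar T=\Spec\H^0(U,\Ecal)$ is finite and free of rank $n$ over $R$, and it restricts to $T$.
Because $\H^0(U,\Ocal_U)=R$, restriction to $U$ is fully faithful on finite free
$R$-modules, hence on finite flat $R$-schemes. So the action extends to an action on
$\bar T$, and $G\times_R\bar T\to\bar T\times_R\bar T$ is an isomorphism because it is one
over $U$.
\end{proof}

\section{The Néron mapping property}

Throughout this section and section~4.1, $X$ is a regular Noetherian integral scheme with
generic point $j\colon\Spec(K)\to X$, and $\Acal/X$ is an Abelian scheme with generic fibre
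$A$. The first lemma is classical, see \cite[8.4, Corollary~6]{BLR} and
\cite[Theorem~3.3]{Kel16}. We include the usual proof.

\begin{lemma}\label{lem:neron}
One has $\Acal\isoto j_*A$ on the small étale site of $X$.
\end{lemma}

\begin{proof}
An étale $X$-scheme is locally regular, Noetherian and integral, so it is enough to show
$\Acal(X)=A(K)$. Injectivity holds since $\Acal$ is separated and $X$ is reduced.

Let $\Bcal$ be the dual Abelian scheme. By biduality \cite[I.1]{FC90}, for $T=X$ and
$T=\Spec(K)$, the group $\Acal(T)$ consists of the classes modulo $\Pic(T)$ of those line
bundles $\Lcal$ on $\Bcal_T$ for which the homomorphism
$\varphi_\Lcal\colon\Bcal_T\to\Bcal_T^\vee$, $b\mapsto t_b^*\Lcal\otimes\Lcal^{-1}$, is zero.
Represent a point of $A(K)$ by a line bundle on $\Bcal_K$. Since $\Bcal$ is regular, taking
the closure of a divisor extends it to a line bundle $\Lcal$ on $\Bcal$. The morphism
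$\varphi_\Lcal$ vanishes on the generic fibre, which is dense in the reduced scheme $\Bcal$.
So $\varphi_\Lcal=0$, and $\Lcal$ defines the required point of $\Acal(X)$.
\end{proof}

For $\alpha\in\H^1(K,A)$ and a field extension $F/K$, write $\alpha_F$ for the image of
$\alpha$ in $\H^1(F,A)$. Define the \textbf{ramification locus} of $\alpha$ as
\[
  \Ram(\alpha):=\{x\in X : \alpha_{K_x^{nr}}\neq0\}.
\]

\begin{lemma}\label{lem:ram}
(a) The set $\Ram(\alpha)$ is closed and does not contain the generic point.

(b) The map $\H^1(X,\Acal)\to\H^1(K,A)$ is injective, with image
$\{\alpha:\Ram(\alpha)=\emptyset\}$.

(c) Let $Y$ be a non-empty open subscheme of $\Spec(\Ocal_{X,x}^h)$ or
$\Spec(\Ocal_{X,x}^{sh})$, with function field $F$. If the image of $Y$ in $X$ does not meet
$\Ram(\alpha)$, then $\alpha_F\in\H^1(Y,\Acal)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neron}, the Leray spectral sequence for $j$ gives an exact sequence
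\[
  0\to\H^1(X,\Acal)\to\H^1(K,A)\to\H^0(X,\R^1j_*A).
\]
The ring $\Ocal_{X,x}^{sh}\otimes_{\Ocal_{X,x}}K$ is a domain algebraic over $K$, so it is the
field $K_x^{nr}$. Hence the stalk of $\R^1j_*A$ at a geometric point over $x$ is
$\H^1(K_x^{nr},A)$ \cite[III.1.15]{Mil80}, and $\Ram(\alpha)$ is the support of the section
of $\R^1j_*A$ defined by $\alpha$. The support of a section of an étale sheaf is closed, and
it is empty only for the zero section. At the generic point, $K_x^{nr}$ is separably closed.
This proves (a) and (b).

In (c), the scheme $Y$ is regular, Noetherian and integral, and $Y\to X$ induces isomorphisms
on strict Henselisations. So $\Ram(\alpha_F)\subseteq Y$ is the preimage of $\Ram(\alpha)$,
which is empty. Now apply (b) to $Y$.
\end{proof}

\section{The Tate-Shafarevich group}

\subsection{Description by local conditions}

The main result is Theorem~\ref{thm:main}. It contains
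\cite[Theorems~4.4 and~4.5]{Kel16} and \cite[Theorem~2.6]{Kel22}. Its proof rests on the
following local statement.

\begin{proposition}\label{prop:local}
Let $R$ be a strictly Henselian regular local ring of dimension $\geq2$ with punctured
spectrum $U$, and let $\Acal/R$ be an Abelian scheme. Then $\H^1(U,\Acal)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ram}\,(b), $\H^1(U,\Acal)$ embeds into a Galois cohomology group, so each
of its elements $\alpha$ is killed by some $m\geq1$. By the fppf exact sequence
$0\to\Acal[m]\to\Acal\xrightarrow{m}\Acal\to0$, the class $\alpha$ comes from a torsor over
$U$ under the finite flat group scheme $\Acal[m]$. This torsor extends to $R$ by
Corollary~\ref{cor:torsor}. So $\alpha$ is the restriction of an element of
$\H^1_\fppf(R,\Acal)=\H^1(R,\Acal)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a regular Noetherian integral scheme and $\Acal/X$ an Abelian scheme. For
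$S=X$, $S=|X|$ and $S=X^{(1)}$, restriction to the generic point is an isomorphism
\[
  \H^1(X,\Acal)\isoto\ker\Big(\H^1(K,A)\to\prod_{x\in S}\H^1(K_x^{nr},A)\Big).
\]
For $S=X^{(1)}$, the product may be replaced by the direct sum. Moreover:

(a) If $\kappa(x)$ is finite, $K_x^{nr}$ may be replaced by $K_x^h$.

(b) If $x\in X^{(1)}$, the field $K_x^{nr}$, and in case (a) also $K_x^h$, may be replaced by
its completion.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ram}\,(b), we have to show that $\Ram(\alpha)$ meets $S$ whenever it is
non-empty. For $S=X$ there is nothing to prove. For $S=|X|$, note that a non-empty closed
subset of a Noetherian scheme contains a closed point.

For $S=X^{(1)}$, let $z$ be the generic point of an irreducible component of $\Ram(\alpha)$.
By Lemma~\ref{lem:ram}\,(a), $R=\Ocal_{X,z}^{sh}$ has dimension $\geq1$. Suppose that
$\dim R\geq2$. The punctured spectrum $U$ of $R$ maps to generisations of $z$ different from
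$z$, and none of these lies in $\Ram(\alpha)$. By Lemma~\ref{lem:ram}\,(c) and
Proposition~\ref{prop:local},
\[
  \alpha_{K_z^{nr}}\in\H^1(U,\Acal)=0,
\]
contradicting $z\in\Ram(\alpha)$. So $z\in X^{(1)}$, and the isomorphism is proved. The proper
closed subset $\Ram(\alpha)$ contains only finitely many points of codimension $1$, which
gives the assertion on the direct sum.

For (a) and (b), we check that the kernel of the restriction map at $x$ does not change.

(a) If $\alpha$ vanishes over $K_x^h$, it vanishes over $K_x^{nr}$. Conversely, let
$x\notin\Ram(\alpha)$. Since $\Ram(\alpha)$ is closed, it contains no generisation of $x$.
By Lemma~\ref{lem:ram}\,(c),
\[
  \alpha_{K_x^h}\in\H^1(\Ocal_{X,x}^h,\Acal)=\H^1(\kappa(x),\Acal).
\]
This group is zero by Lang's theorem~\cite{Lan56}, according to which torsors under smooth
connected groups over finite fields are trivial.

(b) This is a standard approximation argument. Let $F$ be $K_x^{nr}$ or $K_x^h$, a Henselian
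discretely valued field, and let $\hat F$ be its completion. We must show that an $A$-torsor
$P/F$ with an $\hat F$-point has an $F$-point. As $P$ is smooth, there are an open
$V\subseteq P$ with $V(\hat F)\neq\emptyset$ and an étale map $V\to\mathbf{A}^g_F$. By the
implicit function theorem, the image of $V(\hat F)$ in $\hat F^g$ is open, so it meets the
dense subset $F^g$. Hence $V$ has a point over a finite separable extension $L/F$ contained
in $\hat F$. Since $F$ is Henselian, its valuation extends uniquely to $L$, so
$L\otimes_F\hat F$ is a field. As $L\subseteq\hat F$, this forces $L=F$.
\end{proof}

\begin{remark}
The range treated in~\cite{Kel16} needs even less. If $\dim X\leq2$, only the first paragraph
of the proof of Lemma~\ref{lem:bundle} is used. For classes killed by an integer $m$
invertible on $X$, section~2 can be omitted altogether. Indeed, in
Proposition~\ref{prop:local} one then has $\Acal[m]\cong\mu_m^{2g}$, with $g$ the relative
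dimension, and $\H^1(U,\mu_m)=0$ because $\Ocal(U)^\times=R^\times$ is $m$-divisible and
$\Pic(U)=0$.
\end{remark}

\subsection{The Brauer group of a relative curve}

Keller deduces the vanishing condition for Jacobians, and the relation between $\Br$ and
$\Sha$, from the following theorem \cite[Theorem~2.14]{Kel16}. Over a base of dimension $1$ it
is due to Artin \cite[III, Théorème~3.1]{Gro68}. Keller's proof for $q=2$ lifts Azumaya
algebras and their trivialisations to a formal neighbourhood, algebraises them and applies
Artin approximation. We lift one section of a Severi-Brauer scheme by Hensel's lemma instead.
Deforming sections in this way is a familiar device; compare the deformation arguments for
Azumaya algebras and twisted sheaves in~\cite{dJ04,Lie08}. The argument for $q\geq3$ is
essentially the one in~\cite{Gro68,Kel16}.

\begin{theorem}\label{thm:curve}
Let $X$ be a regular Noetherian scheme and $\pi\colon\Ccal\to X$ a smooth projective morphism
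with fibres of dimension $1$. Then $\R^q\pi_*\G_m=0$ for $q>1$.
\end{theorem}

\begin{proof}
Passing to stalks, we may assume $X=\Spec(R)$ with $R$ strictly Henselian, and must show
$\H^q(\Ccal,\G_m)=0$. Let $k$ be the residue field and $\Ccal_0$ the closed fibre. Since
$\Ccal$ is regular, the groups in question are torsion \cite[II, Proposition~1.4]{Gro68}.

Let $q=2$. On a scheme with an ample line bundle, every torsion class in $\H^2(-,\G_m)$ comes
from an Azumaya algebra (Gabber, see~\cite{dJ}). So a given class is represented by a
Severi-Brauer scheme $Y\to\Ccal$, which we may take of constant relative dimension $\geq1$.
It is enough to find a section of $Y\to\Ccal$.

The Brauer group of a proper curve over a separably closed field vanishes
\cite[III, Corollaire~5.8]{Gro68}. So the closed fibre $Y_0$ is the bundle of lines in a vector
bundle $\Vcal$ of rank $\geq2$ on $\Ccal_0$. After a twist, $\Vcal$ is globally generated and
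$\H^1(\Ccal_0,\Vcal)=0$. As $k$ is infinite and the rank exceeds $\dim\Ccal_0$, a general
global section of $\Vcal$ vanishes nowhere. It defines a section $s_0\colon\Ccal_0\to Y_0$ with
normal bundle $\Vcal/\Ocal$, and $\H^1(\Ccal_0,\Vcal/\Ocal)=0$.

The sections of $Y\to\Ccal$ are parametrised by an open subscheme $\Sigma$ of the Hilbert
scheme of $Y/R$, which is locally of finite type over $R$ \cite[\S4]{Gro61}. Since $Y/\Ccal$ is
smooth, the obstruction to lifting a deformation of $s_0$ along a small extension of Artinian
local $R$-algebras with residue field $k$ lies in $\H^1(\Ccal_0,\Vcal/\Ocal)=0$. So $\Sigma$
is smooth over $R$ at $s_0\in\Sigma(k)$, and $s_0$ lifts to $\Sigma(R)$ by Hensel's lemma.

Let $q\geq3$ and let $\ell$ be a prime. By proper base change and
\cite[X, 4.3 and~5.2]{SGA4}, the cohomology of $\ell$-torsion sheaves on $\Ccal$ vanishes in
degrees $>2$, and in degrees $>1$ if $\ell=\operatorname{char}k$. Let $\mathscr{K}$,
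$\mathscr{I}$ and $\Qcal$ be the kernel, image and cokernel of $\ell$ on the étale sheaf
$\G_m$. Then $\H^q(\Ccal,\mathscr{K})=0$. Also $\H^{q-1}(\Ccal,\Qcal)=0$, because $\Qcal$ is
$\ell$-torsion and is zero unless $\ell=\operatorname{char}k$. So both maps in
\[
  \H^q(\Ccal,\G_m)\to\H^q(\Ccal,\mathscr{I})\to\H^q(\Ccal,\G_m)
\]
are injective. Their composite is multiplication by $\ell$. As $\ell$ was arbitrary, the
torsion group $\H^q(\Ccal,\G_m)$ vanishes.
\end{proof}

\begin{corollary}
Assume moreover that $X$ is integral and has an ample line bundle, and that $\pi$ has
geometrically connected fibres and a section. Then there is an exact sequence
\[
  0\to\Br(X)\to\Br(\Ccal)\to\Sha(\PPic^0_{\Ccal/X}/X)\to0.
\]
\end{corollary}

\begin{proof}
As in the proof above, $\Br=\H^2(-,\G_m)$ for $X$ and $\Ccal$. One has $\pi_*\G_m=\G_m$, and
the section makes $\H^i(X,\G_m)\to\H^i(\Ccal,\G_m)$ injective for all $i$. By
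Theorem~\ref{thm:curve}, the Leray spectral sequence therefore identifies the cokernel for
$i=2$ with $\H^1(X,\PPic_{\Ccal/X})$. The section splits the degree map, so
$\PPic_{\Ccal/X}\cong\PPic^0_{\Ccal/X}\times\Z$. Finally, $\H^1(X,\Z)=0$ because $X$ is normal.
\end{proof}

\end{document}
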